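# Almost global synchronization in networks of general, weakly nonlinear oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when $N$ identical oscillators $x''+x+\epsilon h(x,x')=0$, weakly coupled through a common linear load, synchronize from almost every initial condition. The load enters the normal form through a complex number $K$, and the linearized oscillator through a complex number $\Gamma$. For an open class of self-excited oscillators, which includes the van der Pol and van der Pol–Duffing equations, synchrony attracts almost every solution when $K$ lies in the disc $|K-\Gamma|<|\Gamma|$, with a margin of order $\epsilon$. All bounds on $K$ and $\epsilon$ are independent of $N$. The disc is sharp: just outside it the synchronous state can still be stable, but incoherent states of the normal form attract an open set. The proof uses an explicit measure, built from the distances between neighboring oscillators, that the flow expands.

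## 1. Introduction

An array of generators delivers its largest output when the units run in phase. For such a device it is not enough that the in-phase state be stable. The array should also reach this state from whatever condition it is switched on in, and should keep doing so as units are added.

Josić and Peleš [1] used normal forms to compute the Floquet exponents of the in-phase solution for weakly nonlinear oscillators shunted by an $RLC$ load, proving and extending a result of [2]. Their criterion is local. In the cubic case their normal form is the mean-field complex Ginzburg–Landau equation, where stable synchrony can coexist with incoherence [3, 4]. The linear stability of the incoherent states is known [5], and the antiphase state of two oscillators was analyzed in [6]. León and Pazó [7] recovered these stability boundaries from a formal second order phase reduction, and found cluster states and quasiperiodic states in it. Stability calculations for particular solutions do not exclude other attractors.

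The global results we know of need additional structure. Purely sinusoidal phase models are solved by the integrability found by Watanabe and Strogatz [8, 9], which amplitude effects destroy. Polyanskiy, Rigollet and Yao [10] prove almost global synchronization of gradient phase models. Passivity arguments [11] require coupling strong enough to overcome the instability of each unit. Chen and Hsiao [12] treat Stuart–Landau networks with real coupling and initial phases in a half circle. Density functions in the sense of Rantzer [13] have been computed for individual phase models by sum of squares programming [14].

Here we prove almost global synchronization for the unreduced equations of [1] at weak coupling, uniformly in $N$. We allow reactive loads and amplitude-dependent frequencies. Under an explicit condition on the nonlinearity, satisfied by every cubic one, the threshold is exact: synchrony attracts almost everything as soon as the antiphase state is unstable. Without that condition we obtain an explicit smaller region.

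The method is Rantzer's, with a density that works for all $N$. It is a slight modification of the Möbius invariant Koba–Nielsen measure [15]. The use of logarithms of distances on the circle goes back to [8]. An integration by parts over the gaps between oscillators, similar to (3) below, was applied to equilibria in [10].

Section 2 develops the density criterion for phase oscillators. In Section 3 we reduce the network to phase equations, with estimates uniform in $N$. The main theorem and its converse are proved in Section 4. Section 5 contains examples, and Section 6 describes what remains open.

## 2. Density Analysis

We write $\langle\cdot\rangle$ for the mean over the oscillators, and $a\cdot b=\mathrm{Re}(a\bar b)$ for complex $a,b$. Consider
$$\dot\theta_j=f(\theta_j;\theta),\qquad j=1,\dots,N,\tag{1}$$
where $f(\vartheta;\theta)$ is $C^3$ on $\mathbb T\times\mathbb T^N$, and put $z_j=e^{i\theta_j}$. The sets $z_j=z_l$ are invariant, so the cyclic order is preserved. After relabeling we may work in the compact cell
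$$\theta_1\le\dots\le\theta_N\le\theta_{N+1}:=\theta_1+2\pi,$$
taken modulo a common shift by $2\pi$.

The growth rate of $\log|z_j-z_l|$ is
$$r_{jl}=\tfrac12\cot\tfrac{\theta_j-\theta_l}{2}\,\big(f(\theta_j;\theta)-f(\theta_l;\theta)\big).$$
It extends continuously to $z_j=z_l$ with value $f_\vartheta(\theta_j;\theta)$. Define
$$s_{jl}=\tfrac12(r_{jj}+r_{ll})-r_{jl},\qquad S=\sum_j s_{j,j+1},\qquad T=\mathrm{Tr}f:=\sum_l\partial_{\theta_l}f(\vartheta;\theta)\big|_{\vartheta=\theta_l}.\tag{2}$$
The divergence of (1) is $T+\sum_jr_{jj}=T+S+\sum_jr_{j,j+1}$.

Although $S$ has $N$ terms, it is bounded independently of $N$. Let $[a,b]$ be the shorter arc between $\theta_j$ and $\theta_l$, and $\beta=(b-a)/2$. Two integrations by parts give
$$s_{jl}=\int_a^b\frac{\sin\frac{\vartheta-a}2\,\sin\frac{b-\vartheta}2}{\sin\beta}\,(f_{\vartheta\vartheta\vartheta}+f_\vartheta)\,d\vartheta.\tag{3}$$
The kernel is nonnegative, with integral $1-\beta\cot\beta\le2\beta/\pi$. Hence
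$$|s_{jl}|,\ |S|\le2\sup_\vartheta|f_{\vartheta\vartheta\vartheta}+f_\vartheta|.\tag{4}$$

**Proposition 1.** *Suppose that $T+S$ has positive mean for every ergodic invariant probability measure on the cell. Then $\max_{j,l}|z_j-z_l|\to0$ for almost every initial condition in the cell.*

**Proof:** For $0<a<1$ let $d\rho=\prod_j|z_j-z_{j+1}|^{-a}\,d\theta$. The divergence of (1) with respect to $\rho$ is
$$D_a=T+S+(1-a)\sum_jr_{j,j+1}.$$
By ergodic decomposition and compactness, the means of $T+S$ over all invariant probability measures have a positive lower bound. The same holds for $D_a$ when $a$ is close to 1. Limits of time averages are invariant measures, so there are $c,C>0$ with $\int_0^tD_a\ge ct-C$ along every solution. By Liouville's formula the flow $\Phi_t$ satisfies
$$\rho(\Phi_{-t}U)\le e^{C-ct}\rho(U).$$

Let $U$ be the set on which all gaps $\theta_{j+1}-\theta_j$ are at most $2\pi-\delta$. Chords and gaps are comparable there, so $\rho(U)$ is bounded by a Dirichlet integral, which is finite because $a<1$. By the Borel–Cantelli lemma, almost every solution is outside $U$ at all large integer times. Letting $\delta\to0$ along a sequence proves the claim at integer times. In between, distances change by a bounded factor. $\square$

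### 2.1. Example: Phase oscillators with higher harmonics

For $\dot\theta_j=\omega+N^{-1}\sum_l\Lambda(\theta_l-\theta_j)$ we have $T=\Lambda'(0)$. By (4), almost every solution synchronizes, for every $N$, if
$$\Lambda'(0)>2\sup|\Lambda'''+\Lambda'|.$$
The function $\Lambda$ need not be odd. For $\Lambda(\theta)=\sin(\theta+\delta)$ the right side vanishes, and we recover the known condition $\cos\delta>0$.

## 3. Globally coupled networks

The network of [1] is
$$x_j''+x_j+\epsilon h(x_j,x_j')=q',\qquad\mu_1q''+\mu_2q'+q=\epsilon\kappa\langle x\rangle.\tag{5}$$
Here $h$ is a real polynomial, and $(\mu_1,\mu_2)$ ranges over a fixed compact subset of $(0,\infty)^2$. In the slow time $\epsilon t$ and a rotating frame, its truncated normal form is
$$\dot w_j=\phi(|w_j|^2)w_j+K\langle w\rangle,\qquad K=\frac{\kappa}{2(1-\mu_1-i\mu_2)},\tag{6}$$
where the polynomial $\phi$ is defined by
$$\phi(|w|^2)w=-\frac i{2\pi}\int_0^{2\pi}e^{it}\,h\big(\mathrm{Re}(we^{-it}),\mathrm{Im}(we^{-it})\big)\,dt.$$
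We assume that each unit is self-excited and has a single hyperbolic cycle:

**(A)** $\mathrm{Re}\,\phi>0$ on $[0,s_0)$, $\mathrm{Re}\,\phi<0$ on $(s_0,\infty)$, and $\mathrm{Re}\,\phi'(s_0)<0$.

Set
$$\Gamma=-s_0\phi'(s_0),\qquad\tau=s_0^2\,\mathrm{Im}\big(\bar\Gamma\phi''(s_0)\big),\qquad\Delta=\mathrm{Re}(\bar\Gamma K)-\tfrac12|K|^2=\tfrac12\big(|\Gamma|^2-|K-\Gamma|^2\big).$$
In the proofs we rescale the amplitudes and $\epsilon$ so that $s_0=1$ and $\mathrm{Re}\,\Gamma=1$. We write $k=|K|$ and $\Gamma=\gamma e^{i\chi}$, so that $\gamma\cos\chi=1$.

From now on $k$ and $\epsilon$ are small, and the constants $c$, $C$ and those in $O(\cdot)$ are independent of $N$, $K$ and $\epsilon$. Every step applies also to (6), with the load variables omitted and the $O(\epsilon)$ errors equal to zero.

### 3.1. Normal form and attraction to the cycles

We follow the reduction in [1], keeping track of the remainder. Put $\xi_j=x_j+ix_j'$ and $v=(q,q')/\epsilon$. Then $v'=Lv+\kappa b\langle x\rangle$, with $L$ a stable matrix and $b=(0,1/\mu_1)$. In terms of $u=v+\kappa\,\mathrm{Re}\big((L+i)^{-1}b\,\langle\xi\rangle\big)$,
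$$\xi_j'=-i\xi_j+\epsilon\big(-ih+K\langle\xi\rangle-\bar K\langle\bar\xi\rangle+iu_2\big),\qquad u'=Lu+O(\epsilon\kappa).$$
The terms in $\langle\bar\xi\rangle$ and $u$ are nonresonant. They are removed, with the nonresonant part of $h$, by a substitution $w_j=\xi_j+\epsilon P(\xi_j,\langle\xi\rangle,u)$, where the polynomial $P$ does not depend on $N$. In slow time,
$$\dot w_j=\big(-i/\epsilon+\phi(|w_j|^2)\big)w_j+K\langle w\rangle+\epsilon\,\mathsf r_1(w_j;w,u),\qquad\dot u=Lu/\epsilon+\kappa\,\mathsf r_2(w,u).\tag{7}$$
Taking a mean has norm one for the maximum norm. So on bounded sets the substitution is invertible for small $\epsilon$, and all derivatives of $\mathsf r_1,\mathsf r_2$ are bounded, uniformly in $N$. Apart from their arguments $w_j$ and $u$, the remainders depend only on the empirical distribution of $w$.

Suppose the initial values of $x_j,x_j',q,q'$ are bounded by $M$, and $\epsilon<\epsilon_0(M)$. The load decays to size $O(\epsilon)$ in a fast time $O(\log(1/\epsilon))$, during which the $\xi_j$ stay bounded. After that (7) applies. Since $\mathrm{Re}\,\phi(s)\le-c$ for $s\ge4$, the solution enters the set $|w_j|\le2$, $|u|<1$, and stays there. We use a norm on $u$ in which $e^{tL}$ contracts.

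Near the unit circle we use the standard phase and amplitude coordinates. Let $\phi_0=\phi-\phi(1)$. Parametrize the stable manifold of the equilibrium $w=1$ of $\dot w=\phi_0(|w|^2)w$ by $g(y)=1+\Gamma y+O(y^2)$, so that $\dot y=-2y$ on it. Put $w=g(y)z$ with $z=e^{i\theta}$. An additive force $F$ then gives
$$\dot\theta=\omega+\mathrm{Im}\big(B(y)F\bar z\big),\qquad\dot y=-2y+\mathrm{Re}\big(A(y)F\bar z\big).\tag{8}$$
Here $\omega$ is constant, $A(0)=1$, and $B=(1-i\,\mathrm{Im}\,\phi_0/\mathrm{Re}\,\phi_0)/g$, with $\phi_0$ evaluated at $|g|^2$. Expanding,
$$B(0)=\bar\Gamma,\qquad B_1:=B'(0)=-\gamma^2+i\tau.$$
Fix an annulus $|y|\le y_0$ on which these coordinates are valid.

**Proposition 2.** *For almost every initial condition as above, all oscillators eventually remain in the interior of the annulus.*

**Proof:** Fix a small disc about $0$ in which $\dot w=\phi(|w|^2)w$ expands distances at rate at least $c$. Outside this disc and the interior of the annulus, $|w_j|$ moves toward 1, by (A). So from some integer time $t_0$ on, the oscillators in a set $I$ stay in the disc, and the others stay in the interior of the annulus.

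Suppose $I\ne\emptyset$. Take two such solutions that differ at $t_0$ only in the coordinates $w_j$, $j\in I$. Let $X$ be their largest difference in these coordinates, and $\tilde X$ their largest difference in the remaining coordinates $\theta_j,y_j,u$. For almost all times,
$$\dot X\ge cX-C(k+\epsilon)(X+\tilde X),\qquad\dot{\tilde X}\le C(k+\epsilon)(X+\tilde X).$$
Thus $X-\tilde X$ stays positive and grows exponentially, which is impossible. For each $I$ and $t_0$, the exceptional set therefore meets each such slice in at most one point. It is null by Fubini's theorem. $\square$

### 3.2. The invariant torus

We use the invariant manifold theorem in the following form.

**Theorem 1** [16, 17]. *Consider*
$$\dot\theta=\omega+a(\theta,\mathbf y,\lambda),\qquad\dot{\mathbf y}=\mathcal L\mathbf y+b(\theta,\mathbf y,\lambda),$$
*with $\theta$ in a torus, $|\mathbf y|\le1$, and parameters $\lambda$ in a convex set. The dimensions are finite and the norms arbitrary. Let $\omega$ be constant and $\|e^{t\mathcal L}\|\le e^{-t}$. There is an absolute constant $\delta>0$ such that the following holds if $a$ and $b$ have $C^{12}$ norms at most $\delta$.*

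*The solutions that stay in $|\mathbf y|\le1$ for all $t\in\mathbb R$ fill a graph $\mathbf y=\mathbf Y(\theta,\lambda)$ with $\|\mathbf Y\|_{C^{10}}\le1$. Every solution starting in $|\mathbf y|<1$ is asymptotic to a solution on the graph, and the resulting projection onto the graph is a $C^1$ submersion.*

**Remark 1.** The constants are independent of $\omega$ and of the dimensions for the following reason. The graph is the fixed point of
$$\mathbf Y\mapsto\int_{-\infty}^0e^{-t\mathcal L}\,b\big(\theta(t),\mathbf Y(\theta(t),\lambda),\lambda\big)\,dt,$$
where $\dot\theta=\omega+a(\theta,\mathbf Y,\lambda)$. On the unit ball of $C^{11}$, Gronwall's inequality bounds the derivatives of $\theta(t)$ by $Ce^{C\delta|t|}$, with $C$ coming from the chain rule alone. So this ball is preserved, and is contracted in $C^0$.

We apply Theorem 1 to an enlarged version of (7), in the coordinates (8):

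- Means are taken with weights $p_l\ge0$, $\sum p_l\le1$. The weights are parameters, measured in the $\ell^1$ norm. All other variables carry the maximum norm.
- We add a test oscillator of weight zero and phase $\vartheta$, and write $\zeta=e^{i\vartheta}$.
- We replace $\epsilon\,\mathsf r_1$ by $\eta\,\mathsf r_1$. We treat $\eta$ and the coefficient $K$ of $\langle w\rangle$ as free small parameters, keeping everything else frozen. The true system has $\eta=\epsilon$.

After a fixed rescaling of $y$, $K$ and $\eta$, the hypotheses hold for all $N$.

Call $F(\vartheta;\theta,p)$, defined for all $N$, an *ensemble function* if it depends on $(\theta,p)$ only through the measure $\sigma=\sum p_l\delta_{\theta_l}$. Let $\|F\|_n$ be the supremum over $N$ of its $C^n$ norms.

Merging coincident oscillators, deleting one of weight zero, or copying one as the test oscillator takes bounded solutions to bounded solutions. By uniqueness in Theorem 1, the amplitude $Y$ and phase velocity $f$ of the test oscillator are ensemble functions. On the torus, $y_j=Y(\theta_j;\theta,p)$ and the phases obey (1).

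The functions $Y$ and $f$ are uniformly $C^{10}$ in all their variables, including $K$ and $\eta$. Replacing $\eta=\epsilon$ by $\eta=0$ therefore changes them by $O(\epsilon)$ in $\|\cdot\|_9$. At $\eta=0$ they describe (6), up to a uniform rotation, and are invariant under a common phase shift.

### 3.3. The phase equations

For $p_l=1/N$ put
$$Z=\langle z\rangle,\quad Z_2=\langle z^2\rangle,\quad R=|Z|,\quad Q=|Z_2|,\quad d^2=R^2+1-Q^2.$$
Then $d=0$ exactly at the *antiphase* measures, which consist of two opposite atoms of mass $1/2$. To find the exact threshold we need remainders that vanish there.

**Proposition 3.** *Let $F$ be an ensemble function.*

*(i) $\mathrm{Tr}F$ is an ensemble function, and $\|\mathrm{Tr}F\|_n\le C\|F\|_{n+2}$.*

*(ii) If $F$ vanishes at all antiphase measures, then $|F|\le C\|F\|_2\,d$.*

*(iii) If $F$ is independent of $\vartheta$ and rotation invariant, with value $F_*$ at antiphase measures, then $|F-F_*|\le C\|F\|_4\,d^2$.*

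**Proof:** The derivative $\partial_{\theta_l}F$ vanishes at $p_l=0$. So it equals $p_l$ times an average of $\partial_{p_l}\partial_{\theta_l}F$. Summing over $l$ gives the bound in (i). By the chain rule, $\mathrm{Tr}F$ is unchanged when coincident oscillators are merged. The same vanishing gives
$$|\partial_{\theta_l}F|\le p_l\|F\|_2,\qquad|\partial^2_{\theta_l}F|\le p_l\|F\|_3,\qquad|\partial_{\theta_j}\partial_{\theta_l}F|\le p_jp_l\|F\|_4\quad(j\ne l).$$

For (ii) and (iii) we may assume that $d$ is small. Write $Z_2=Qe^{2i\psi}$. Split the oscillators into two groups, $\theta_l=\psi+\delta_l$ and $\theta_l=\psi+\pi+\delta_l$, with $|\delta_l|\le\pi/2$. Then $\langle\delta^2\rangle\le C(1-Q)\le Cd^2$. The groups have masses $1/2\pm\beta$, where $2|\beta|\le R+\langle|\delta|\rangle\le Cd$. To get (ii), move each $\delta_l$ to zero, merge each group, and move $\beta$ to zero.

For (iii), expand $F$ about the configuration in which each $\delta_l$ is replaced by the mean over its group. The linear term vanishes, because there $\partial_{\theta_l}F$ is constant within each group. The remainder is $O(\|F\|_4\langle\delta^2\rangle)$. We are left with two atoms of masses $1/2\pm\beta$ and separation $\pi+\delta_*$, where $\delta_*=O(d)$. By rotation invariance, $F$ takes the same value at $(\beta,\delta_*)$ and $(-\beta,-\delta_*)$. So it differs from $F_*$ by $O(\|F\|_2d^2)$. $\square$

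Take $\eta=0$. Then $Y=O(k)$, and by rotation invariance $\dot Y=O(k^2)$. So (8) identifies the part of $Y$ that is linear in $K$. At an antiphase measure, $y\equiv0$ is a solution for every $K$, so $Y$ and $\langle w\rangle$ vanish there. Applying Proposition 3(ii) to the Taylor remainders in $K$ gives
$$Y=\tfrac12\mathrm{Re}(KZ\bar\zeta)+O(k^2d),\qquad\langle w\rangle=Z+\tfrac14\Gamma(KZ+\bar K\bar ZZ_2)+O(k^2d).$$
The first estimate also holds for three derivatives in $\vartheta$.

Substitute these in (8) and return to $\eta=\epsilon$. With
$$\mathcal E=k^3d^2+\epsilon$$
we obtain, in $C^3$ with respect to $\vartheta$,
$$f=\omega+\tfrac14\tau k^2R^2+\mathrm{Im}(G\bar\zeta)+\mathrm{Im}(J\bar\zeta^2)+O(\mathcal E),\tag{9}$$
$$G=\bar\Gamma KZ+\tfrac14\gamma^2(K^2Z+k^2\bar ZZ_2)+O(k^3d),\qquad J=\tfrac14B_1K^2Z^2.$$
For cubic nonlinearities, the explicit terms correspond to the second order model of [7].

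For a chord with midpoint $m=(z_j+z_l)/2$ and $e=z_l-z_j$, equation (9) gives
$$r_{jl}=-G\cdot m-2\,\mathrm{Re}(J\bar m^2)+O(\mathcal E),\qquad s_{jl}=-\tfrac12\mathrm{Re}(J\bar e^2)+O(\mathcal E).\tag{10}$$
The edges $e_j$ of a convex polygon in the unit disc satisfy $\sum(e_j\cdot n)^2\le2\sum|e_j\cdot n|\le8$ for every unit vector $n$. Also $\mathrm{Re}(n^2\bar e^2)\le(e\cdot n)^2$. Using (4) for the remainder, we find
$$S\ge-|B_1|k^2R^2-C\mathcal E.\tag{11}$$

To compute $T$, use $\partial_{\theta_l}Z=ip_lz_l$ and $\partial_{\theta_l}Z_2=2ip_lz_l^2$. The Taylor polynomial of $f$ of degree two in $K$ has trace
$$\mathrm{Re}(\bar\Gamma K)+\tfrac14\gamma^2\big(\mathrm{Re}(K^2)-k^2Q^2+2k^2R^2\big)+\tfrac12R^2\,\mathrm{Re}(B_1K^2).$$
Proposition 3(i) and (iii), applied to the remainder, now give
$$T=\lambda_*+\tfrac14\gamma^2k^2(1-Q^2)+\tfrac12R^2\big(\gamma^2k^2+\mathrm{Re}(B_1K^2)\big)+O(\mathcal E),\tag{12}$$
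where $\lambda_*$ is the exact value of $T$ at an antiphase measure for $\eta=0$.

We find $\lambda_*$ by taking $N=2$. At the antiphase state $f_\vartheta=0$, so $\lambda_*$ is the sum of the two eigenvalues along the torus. Both are $O(k)$. In (6), perturbations with $w_1=-w_2$ have eigenvalues $0$ and $-2$. Perturbations $w_{1,2}=\pm1+\delta$ obey $\dot\delta=K\delta-2\Gamma\,\mathrm{Re}\,\delta$. Hence $\lambda_*$ is the small root of
$$\lambda^2+2(1-\mathrm{Re}\,K)\lambda-2\Delta=0,\tag{13}$$
and $\lambda_*=\Delta\,(1+O(k))$.

## 4. Almost global stability of the synchronous state

We state the main result in the original scaling.

**Theorem 2.** *Assume (A). There are constants $k_0,C_0>0$, depending only on $h$ and the range of $(\mu_1,\mu_2)$, and for each $M$ there is $\epsilon_0>0$, with the following property. Let $0<|K|\le k_0$, and suppose that*
$$\text{(a)}\ \ |\tau|\le\tfrac15|\Gamma|\,\mathrm{Re}\,\Gamma\qquad\text{or}\qquad\text{(b)}\ \ \mathrm{Re}\frac\Gamma K\ge\frac{2\sqrt{|\Gamma|^4+\tau^2}}{(\mathrm{Re}\,\Gamma)^2}.$$
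*If $0<\epsilon<\epsilon_0$ and $\Delta>C_0\epsilon$, then for every $N\ge2$ the network (5) has a stable in-phase periodic orbit. This orbit attracts almost every initial condition with $|x_j|,|x_j'|,|q|,|q'|\le M$.*

*For the truncated normal form (6), the condition $\Delta>C_0\epsilon$ is replaced by $\Delta>0$, and the in-phase state attracts almost every initial condition in $\mathbb C^N$.*

Under (b) we will see that $T+S$ is positive at every point. The harder situation is when (a) holds and (b) fails, so that $0<\mathrm{Re}(\bar\Gamma K)<2|B_1|k^2$. Then
$$\bar\Gamma K=\pm i\gamma k+O(k^2),\qquad K^2=-k^2e^{2i\chi}+O(k^3),\qquad|\tau|\le\gamma/5.\tag{14}$$
Here $T+S$ can change sign, and we must use the dynamics.

Define $z(t)$ on $\mathbb R/\mathbb Z$ by $z(t)=z_j$ for $(j-1)/N\le t<j/N$. Call the chords from $z(t)$ to $z(t+1/2)$ *halving chords*. Let $H$ be the integral over $t$ of their growth rates $r$, and put
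$$V=\langle(Z\cdot z)^2\rangle\le R^2.$$
The next proposition says that, up to the error $\mathcal E$, halving chords shrink on average.

**Proposition 4.** *If $\Delta\ge0$ and (14) holds, then $H\le-ck^2V+C\mathcal E$.*

**Proof:** Choose axes with $Z=R\ge0$, and let $n=e^{i\chi}$. A halving chord has midpoint $m=m_1+im_2$ and a unit normal $\nu=\nu_1+i\nu_2$, with $m$ a multiple of $\nu$. For a chord of length zero take $\nu=m$. Put $m_n=m\cdot n$. Note that $\int m\,dt=Z$, so $\int m_2\,dt=0$.

We first show that
$$\int m_2^2\,dt\le\int|\nu_2m_n|\,dt.\tag{15}$$
Two halving chords have interlaced endpoints, so they meet at a point $o$ of the closed unit disc. Their midpoints are $m=(o\cdot\nu)\nu$ and $\tilde m=(o\cdot\tilde\nu)\tilde\nu$. Therefore
$$|m-\tilde m|\le|\sin\angle(\nu,\tilde\nu)|\le|\nu\cdot n|+|\tilde\nu\cdot n|.$$
The intervals with center $m_2$ and radius $|\nu\cdot n|$ thus intersect pairwise, and so have a common point $a$. It follows that
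$$\int m_2^2=\int m_2(m_2-a)\le\int|m_2||\nu\cdot n|=\int|\nu_2m_n|.$$

Next let $X^2=\langle(\mathrm{Re}\,z)^2\rangle$, so that $V=R^2X^2$. Averaging over the two ends of each chord gives
$$X^2=\int(m_1^2+\nu_2^2-m_2^2)\,dt.$$
From (9), (14) and the identity $\gamma^2\cos2\chi=2-\gamma^2$,
$$G\cdot Z=R^2\big(\Delta+\tfrac12\gamma^2k^2X^2\big)+O(\mathcal E),\qquad J=\tfrac14k^2R^2(\gamma^2-i\tau)n^2+O(\mathcal E).$$
Moreover,
$$\mathrm{Re}(n^2\bar m^2)=2m_n^2-|m|^2,\qquad\mathrm{Im}(n^2\bar m^2)=-2\gamma m_n(m_2-m_n\sin\chi).$$
Inserting these in (10) gives
$$H=-\Delta R^2-\frac{\gamma^2k^2R^2}2\int\Big[\nu_2^2-2m_2^2+2m_n^2-\frac{2\tau}\gamma m_n(m_2-m_n\sin\chi)\Big]dt+O(\mathcal E).$$
By (15), $|m_2|\le|\nu_2|$ and $|\tau|\le\gamma/5$, the integral is at least
$$\int\big(\nu_2^2-\tfrac{12}5|\nu_2m_n|+\tfrac85m_n^2\big)dt\ge c\int(\nu_2^2+m_n^2)\,dt,$$
because $(6/5)^2<8/5$. Finally $m_1=\gamma(m_n-m_2\sin\chi)$, so $X^2\le C\int(\nu_2^2+m_n^2)\,dt$. $\square$

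**Proof of Theorem 2:** Let $\mathbb E$ denote the mean for an ergodic measure on a cell of the invariant torus. It suffices to prove that $\mathbb E(T+S)>0$ for every such measure.

Indeed, Proposition 1 then shows that almost every solution on the torus tends to the diagonal, which is the in-phase orbit. Preimages of null sets under a submersion are null, so Theorem 1 and Proposition 2 carry the conclusion to the full system. On the diagonal $S=0$, and the exponent $\mathbb E(f_\vartheta+T)$ along the orbit is zero. The transverse exponent is therefore $\mathbb Ef_\vartheta=-\mathbb ET<0$, and the orbit is stable.

If (b) holds, then $\Delta\ge(2|B_1|-\frac12)k^2$. By (11)–(13) and $\gamma\ge1$,
$$T+S\ge\lambda_*-\tfrac12(3|B_1|-1)k^2-C\mathcal E\ge\Delta/8-C\epsilon>0.$$

Otherwise (14) holds, and $C_0\epsilon<\Delta\le Ck^2$. So $\epsilon/k^2$ is as small as we wish once $C_0$ is large. The coefficient of $R^2$ in (12) is
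$$k^2\big(1+\tau\gamma^{-1}\sin\chi\big)+O(k^3)\ge\tfrac45k^2-Ck^3.$$
The matrix of second moments of the points $z_j$ has determinant $(1-Q^2)/4$. In axes with $Z=R$, the Cauchy–Schwarz inequality for the covariance shows that this determinant is at least $R^2\langle(\mathrm{Im}\,z)^2\rangle=R^2-V$. Consequently
$$T\ge\tfrac12\Delta+k^2\big[\tfrac1{40}d^2+\gamma^2(R^2-V)+\tfrac23R^2\big]-C\mathcal E.$$
We will show that
$$\mathbb ES\ge-k^2\,\mathbb E\big[\gamma^2(R^2-V)+\tfrac23R^2\big]-C\,\mathbb E\mathcal E.\tag{16}$$
For small $k$ the term $k^2d^2/40$ absorbs $Ck^3d^2$. Thus (16) gives $\mathbb E(T+S)\ge\Delta/2-C\epsilon>0$, as required.

By ergodicity, the partition of the oscillators into clusters of equal phase is constant almost everywhere. Let there be $n$ clusters. In the rest of the proof indices label clusters, and cluster 1 is a largest one, of mass $p$. Put $\lambda_j=\mathbb Er_{jj}$.

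For $j\ne l$, recurrence and the ergodic theorem, applied to $\log|z_j-z_l|$, give $\mathbb Er_{jl}=0$. The halving chords of length zero have total weight $(2p-1)_+$. Hence, for $n\ge2$ and $j\neq l$,
$$\mathbb Es_{jl}=\tfrac12(\lambda_j+\lambda_l),\qquad\mathbb ES=\sum_{j=1}^n\lambda_j,\qquad\mathbb EH=(2p-1)_+\lambda_1.\tag{17}$$
If $n=1$, then $S=0$ and (16) is clear. Three cases remain. They involve a small constant $p_0$, which is fixed in the second case.

*Two clusters.* Let $e=z_2-z_1$, and let $\delta$ be the phase difference. By rotation invariance at $\eta=0$, and by (9) and (14),
$$\dot\delta=v(\delta)+O(\epsilon),\qquad v=\pm\gamma k\,Z\cdot e+O(k^2d).$$
The function $v(\delta)\dot\delta$ is the time derivative of a bounded function on the cell, so its mean is zero. Thus $\mathbb Ev^2\le C\epsilon^2$, and
$$k^2\,\mathbb E(Z\cdot e)^2\le C\,\mathbb E\mathcal E.\tag{18}$$
The midpoint of the two clusters has squared modulus $1-|e|^2/4$, so
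$$V\le R^2(1-|e|^2/4)+CR|Z\cdot e|.$$
Also $Z^2\bar e^2=-R^2|e|^2+O(R|Z\cdot e|)$. Since $S=2s_{12}$, equation (10) gives
$$S=\tfrac14k^2R^2|e|^2\big(2-\gamma^2+2\tau\gamma^{-1}\sin\chi\big)+O\big(k^2R|Z\cdot e|+\mathcal E\big).$$
The factor in parentheses is at least $-\gamma^2$. Hence
$$S\ge-k^2\big[\gamma^2(R^2-V)+\tfrac23R^2\big]-Ck^2(Z\cdot e)^2-C\mathcal E,$$
and (16) follows from (18).

*At least three clusters, with $2p-1\le p_0$.* By (17), $\lambda_1=\mathbb E(s_{12}+s_{13}-s_{23})$. So (10) gives $|\lambda_1|\le C\,\mathbb E(k^2R^2+\mathcal E)$. Proposition 4 and the last identity in (17) then yield
$$ck^2\,\mathbb EV\le Cp_0k^2\,\mathbb ER^2+C\,\mathbb E\mathcal E.$$
Fix $p_0$ so small that
$$\gamma^2k^2\,\mathbb EV\le\tfrac12k^2\,\mathbb ER^2+C\,\mathbb E\mathcal E.$$
Since $|B_1|=(\gamma^4+\tau^2)^{1/2}\le\gamma^2+1/50$, inequality (16) follows from (11).

*At least three clusters, with $2p-1>p_0$.* Phase differences are bounded on the cell, and
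$$\dot\theta_j-\dot\theta_1=\pm\gamma k\,Z\cdot(z_j-z_1)+O(k^2).$$
So $\mathbb E\,Z\cdot(z_1-z_j)=O(k)$ for each $j$. Averaging over the oscillators gives $\mathbb E(Z\cdot z_1-R^2)=O(k)$. On the other hand, $|Z-pz_1|\le1-p$ implies
$$Z\cdot z_1-R^2\ge(2p-1)(1-Z\cdot z_1)\ge\tfrac12p_0|Z-z_1|^2.$$
Thus $\mathbb E|Z-z_1|=O(\sqrt k)$. It follows that, uniformly in $j$,
$$\mathbb E|z_j-z_1|^2=2\,\mathbb E\,z_1\cdot(z_1-z_j)=O(\sqrt k).$$
In particular, $\mathbb EV$ and $\mathbb ER^2$ are $1-O(\sqrt k)$.

Proposition 4 and (17) now give $\lambda_1\le-ck^2$. By (10) and (17),
$$\lambda_1+\lambda_j=O(k^{5/2}+\epsilon),\qquad j\ge2.$$
So $\lambda_j>0$ for every $j\ge2$. Therefore
$$\mathbb ES\ge\lambda_1+\lambda_2\ge-C(k^{5/2}+\epsilon)\ge-\tfrac23k^2\,\mathbb ER^2,$$
which implies (16). $\square$

The condition $\Delta>0$ is sharp. The linear calculation in the next proof is essentially that of [5, 6].

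**Proposition 5.** *Assume (A), $|K|\le k_0$ and $\Delta<0$. For every even $N$, and for every sufficiently large $N$, a nonempty open set of solutions of (6) satisfies $\langle w\rangle\to0$ and $|w_j|^2\to s_0$. For $N=2$ and sufficiently small $\epsilon$, a nonempty open set of solutions of (5) does not synchronize.*

**Proof:** For $N=2$ the phase difference on the torus obeys $\dot\delta=v(\delta)+O(\epsilon)$, with $v(\pi)=0$ and $v'(\pi)=\lambda_*<0$. So $\delta=\pi$ is attracting for (6), and a small interval about $\pi$ is forward invariant for small $\epsilon$.

For $N>2$, the states with $y=0$ and $Z=0$ are equilibria of (6) in a rotating frame. Where $Q<1$ they form a manifold of dimension $N-2$. For a perturbation $(\delta\theta,\delta y)$ put $U=\langle z\,\delta y\rangle$, $\Theta=\langle iz\,\delta\theta\rangle$ and $F=K(\Gamma U+\Theta)$. By (8),
$$\dot U=-2U+\tfrac12(F+\bar FZ_2),\qquad\dot\Theta=\tfrac12(\bar\Gamma F-\Gamma\bar FZ_2).$$
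The subspace $U=\Theta=0$ carries the eigenvalues $0$ and $-2$, each $N-2$ times. The other four eigenvalues are the roots of
$$\lambda(\lambda+2)\big(\lambda^2+2(1-\mathrm{Re}\,K)\lambda-2\Delta\big)+\gamma^2k^2(1-Q^2).$$
At $Q=1$ this polynomial has three stable roots and a simple root at zero, where its slope is $-4\Delta>0$. So all four roots are stable for $Q$ slightly below 1. The manifold of equilibria is normally attracting at such a point, and nearby solutions converge to it.

For even $N$, such points are obtained from nearly coincident antipodal pairs. For $N=2n+1$, put one oscillator at phase $0$ and $n$ at each of the phases $\pm\arccos(-1/(2n))$. Then $Z=0$, $Q<1$, and $Q\to1$ as $n\to\infty$. $\square$

**Remark 2.** Some bound on $\tau$ is needed in (a). Suppose that $\tau\sin\chi<-\gamma$ in the normalized variables, and take $0<\Delta\ll k^2$. Then (12) gives $T<0$ on the diagonal of (6), so the in-phase state is unstable.

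**Remark 3.** Some bound on $|K|$ is needed as well. If $\phi$ is linear, transverse perturbations of the in-phase solution of (6) obey
$$\dot\delta=-K\delta-2\Gamma_1\,\mathrm{Re}\,\delta,\qquad\Gamma_1=\Gamma\,(1+\mathrm{Re}\,K/\mathrm{Re}\,\Gamma).$$
They decay exactly when $\mathrm{Re}(K+\Gamma_1)>0$ and $\mathrm{Re}(\Gamma_1/K)>-1/2$. If $|\Gamma|>\frac32\mathrm{Re}\,\Gamma$, the first inequality fails on part of the disc $\Delta>0$.

## 5. Examples

The condition $\Delta>0$ is equivalent to $\mathrm{Re}(\Gamma/K)>1/2$. In all the following examples $\tau=0$, so at weak coupling this is the exact threshold.

### 5.1. Van der Pol oscillator arrays

For $h=-(1-x^2)x'$ we have $\phi=(4-s)/8$ and $\Gamma=1/2$. With $\kappa>0$ the condition becomes
$$\mu_1<1-\kappa/2.$$
It does not involve the resistance $\mu_2$. By Remark 3, local stability holds up to $\mu_1=1+\kappa/2+O(\kappa^2)$. So there is a band of loads, of width about $\kappa$, in which the Floquet exponents are negative but synchrony is not almost global for even $N$ in the normal form.

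More generally, $\phi$ is real whenever $h$ is odd in $x'$. Under (A) the condition is then $\mu_1<1-\kappa/(4\Gamma)$.

### 5.2. Van der Pol–Duffing equation

For $h=-(1-x^2)x'-\alpha x^3$ we have $\phi=(4-s+3i\alpha s)/8$ and $\Gamma=(1-3i\alpha)/2$. Thus
$$\Delta=\frac{\kappa\,\big(2(1-\mu_1-3\alpha\mu_2)-\kappa\big)}{8\big((1-\mu_1)^2+\mu_2^2\big)}.$$
For every $\alpha$ and small $\kappa>0$, the condition is
$$\mu_1+3\alpha\mu_2<1-\kappa/2.$$

### 5.3. Mean-field complex Ginzburg–Landau equation

The equation
$$\dot w_j=w_j-(1+ic_2)|w_j|^2w_j+\varkappa(1+ic_1)(\langle w\rangle-w_j)$$
has the form (6), with $\Gamma=(1-\varkappa)(1+ic_2)$ and $K=\varkappa(1+ic_1)$. After rescaling and passing to a rotating frame, $\phi$ depends only on $c_2$. Let $\varkappa>0$, with $|K|$ below a constant depending only on $c_2$. Then synchrony is almost globally attracting for every $N$ if
$$2(1-\varkappa)(1+c_1c_2)>\varkappa(1+c_1^2).$$
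If the inequality is reversed, this fails for all even and all large $N$. At weak coupling, the curve on which the last incoherent state loses stability in [5, 7] is therefore the boundary of almost global synchronization.

## 6. Conclusion

For weakly coupled arrays we have replaced the local criterion of [1] by a criterion for attraction from almost every initial condition. It holds for the unreduced equations, with constants that do not depend on the size of the array. Under condition (a) it is sharp, and its boundary can be computed from a single pair of oscillators.

Several questions remain. We have not computed $k_0$ or $C_0$, and the circle $\Delta=0$ itself is not decided. When (a) fails we have only the sufficient condition (b). For the unreduced equations, failure of synchronization outside the disc is proved only for $N=2$, because for larger $N$ the higher order terms can cause a slow drift along the incoherent states. Finally, at strong coupling the invariant torus need not exist, and a different method would be required.
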